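# HIDDEN CONVEXITY AND THE CONVERGENCE OF ADMM WITHOUT SEPARABILITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** The alternating direction method of multipliers is often run on problems whose two blocks of variables are coupled in the objective or through nonlinear constraints. Two questions about its convergence in that setting are answered. Locally, it converges for all large penalty parameters under strong variational sufficiency and, for cone-reducible blocks, under the ordinary second-order sufficient condition alone. Globally, it can fail on a convex problem with a smooth coupling term, even for every penalty parameter at once.

MSC2020 classification 90C30, 90C25, 49J53

## 1 Introduction

The method of multipliers has a local theory that asks for very little. In nonlinear programming it converges linearly near any primal-dual pair satisfying the second-order sufficient condition, with no constraint qualification or strict complementarity (Fernández–Solodov [9]). Rockafellar [18] carried local convergence well beyond nonlinear programming by means of strong variational sufficiency. Large problems, however, are more often handled by the alternating direction method of multipliers (ADMM), which replaces joint minimization by one pass over two blocks of variables. Its classical theory [7] needs convexity, a linear constraint, and an objective that splits over the blocks. Yet it is routinely used when these assumptions fail, for instance on matrix factorizations with bilinear constraints [3, §9.2].

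Two questions about such use have, to our knowledge, remained open. The first is whether ADMM converges on convex problems when a smooth term in the objective couples the blocks; see the discussions in [15] and [5]. Chen–Li–Liu–Ye [5] proved that it does if that term is quadratic. For general coupling, the available theorems modify the method through majorization or proximal terms [6], [11], or through a small multiplier step [14].

The second question is whether ADMM shares the local theory of the method of multipliers. Global results for nonconvex problems, such as [15], [22], [10], rely on a smooth block that is able to absorb the constraint. The closest local results concern separable problems with linear coupling. Harwood [13] works under classical regularity assumptions, and Xie–Yang–Li [23] treat a class of composite problems through strong variational sufficiency. Related splitting methods have been analyzed beyond monotonicity in [17] and [8].

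We answer the second question affirmatively and the first negatively. The positive answer rests on an idea of Benko–Rockafellar [1]. A large enough quadratic penalty on the constraint perturbation absorbs the negative curvature that prox-regularity allows, and a single penalty level serves a whole compact set of multipliers. In [1] this yields stability of solutions. Here it is applied to consecutive iterates. Convexity then has to be elicited only along rays through the solution, which is why the ordinary second-order condition can be enough.

The problem is to
$$\text{minimize } f(x,z)+g(x)+h(z)\ \text{ subject to } F(x,z)=0, \tag{$\mathcal P$}$$
where $f$ and $F$ are $\mathcal C^2$, and $g$ and $h$ are closed proper functions, all on finite-dimensional spaces. Inequalities can be included by adding slack variables to either block. Put $w=(x,z)$ and
$$G(w)=g(x)+h(z),\qquad \ell(w,y)=f(w)+y\cdot F(w),\qquad \ell_\rho=\ell+\tfrac\rho2|F|^2. \tag{1.1}$$
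Near a feasible point $\bar w=(\bar x,\bar z)$, ADMM with penalty $\rho>0$ starts from $(z^0,y^0)$ and takes
$$\begin{aligned}
x^{k+1}&\in\operatorname*{argmin}_{|x-\bar x|\le\delta}\{g(x)+\ell_\rho(x,z^k,y^k)\},\\
z^{k+1}&\in\operatorname*{argmin}_{|z-\bar z|\le\delta}\{h(z)+\ell_\rho(x^{k+1},z,y^k)\},\\
y^{k+1}&=y^k+\rho F(x^{k+1},z^{k+1}).
\end{aligned}\tag{1.2}$$
The radius $\delta$ serves only to select local minimizers of nonconvex subproblems. The unrestricted method has $\delta=\infty$.

With subgradients as in [19], the multipliers for $\bar w$ form the set
$$Y=\{y\mid -\nabla_w\ell(\bar w,y)\in\partial G(\bar w)\}. \tag{1.3}$$
The *second-order sufficient condition* holds for $\bar y\in Y$ if, for some $e\ge0$ and $\sigma>0$,
$$G(w)+\ell_e(w,\bar y)\ge G(\bar w)+f(\bar w)+\sigma|w-\bar w|^2\quad\text{for $w$ near }\bar w. \tag{1.4}$$
In nonlinear programming this is equivalent to the classical condition of that name [16]. *Strong variational sufficiency* [17], [1] holds for $\bar y$ if, for some $e\ge0$, the function
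$$\varphi_e(w,u)=\begin{cases}f(w)+G(w)+\frac e2|u|^2&\text{if }F(w)+u=0,\\ \infty&\text{otherwise}\end{cases} \tag{1.5}$$
is variationally strongly convex at $(\bar w,0)$ for the subgradient $(0,\bar y)$. This is recalled in Section 2.

Following Shapiro [20], call $g$ *reducible* at $\bar x$ if a local $\mathcal C^2$ change of coordinates taking $\bar x$ to $0$ turns it into a $\mathcal C^2$ function plus a closed proper sublinear function. Call it *polyhedrally reducible* if the sublinear function can be taken polyhedral. The latter class contains the polyhedral convex functions and the indicators of sets defined by $\mathcal C^2$ constraints with independent active gradients. The former also contains group norms and the indicators of all $\mathcal C^2$-cone reducible sets, such as the semidefinite and second-order cones [2, §3.4.4].

**Theorem 1.1** (local convergence without separability or convexity). *Let $\bar Y\subset Y$ be nonempty and compact. Suppose that either*

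(A) *strong variational sufficiency holds for every $\bar y\in\bar Y$, or*

(B) *$g$ and $h$ are reducible at $\bar x$ and $\bar z$, and the second-order sufficient condition holds for every $\bar y\in\bar Y$.*

*Then there is $\bar\rho$ such that, for every $\rho>\bar\rho$ and every small enough $\delta>0$, the following is true for all starting points in some neighborhood of $\{\bar z\}\times\bar Y$. The minimizers in (1.2) exist and are interior to their balls. However they are chosen,*
$$\sum\nolimits_k|w^k-\bar w|^2<\infty\quad\text{and}\quad y^k\text{ converges to an element of }Y.$$
*The convergence of $(w^k,y^k)$ is R-linear if, for some $\kappa$,*
$$\operatorname{dist}(y,Y)\le\kappa\big(|w-\bar w|+|\nabla_w\ell(w,y)+s|\big)\quad\text{for $w$ near $\bar w$, $y$ near $\bar Y$, } s\in\partial G(w). \tag{1.6}$$
*This bound is automatic when $g$ and $h$ are polyhedrally reducible.*

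The set $\bar Y$ may be a single multiplier, and $Y$ may be unbounded. No constraint qualification is imposed on $F$, and strict complementarity is not assumed. If the subproblems are convex, as in biconvex applications, the conclusion applies to the unrestricted method.

Condition (B) reaches cases that (A) does not. In minimizing $x^2+z^2$ over $x,z\ge0$ subject to $xz=0$, every real $y$ is a multiplier at the origin. Condition (B) holds for all $y>-2$, but (A) holds only for $|y|<2$. On the other hand, Example 3.2 will show that reducibility cannot be dropped from (B). The restriction to two blocks is needed even for linear equations [4].

The local character of Theorem 1.1 is unavoidable, even in the convex case.

**Theorem 1.2** (failure of global convergence under convex coupling). *Consider ADMM with $\delta=\infty$.*

(a) *For every $\rho>0$ there is a strongly convex $\mathcal C^\infty$ function $f$ on $\mathbb R^2$, with bounded Hessian, such that ADMM for minimizing $f(x,z)$ subject to $x+z=0$ fails to converge from a nonempty open set of starting points.*

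(b) *There is a single problem $\mathcal P$ on which, for **every** $\rho>0$, ADMM fails to converge from a nonempty open set of starting points. In it, $F$ is linear, $f$ is convex and $\mathcal C^\infty$ with bounded Hessian, $g$ is finite and convex, and $h=0$. The primal-dual solution is unique and satisfies* (A) *and* (B).

*In both cases all subproblems are strongly convex, and the constraint violation stays bounded away from zero.*

Section 2 develops the estimates that come from elicitation. Section 3 proves the two theorems.

## 2 Elicitation background and an energy estimate

We translate so that $\bar w=0$. In case (B) we also change coordinates in each block and move the $\mathcal C^2$ parts of $g$ and $h$ into $f$, so that $G$ is sublinear. This preserves $Y$, (1.4), (1.6) and the iteration. The balls in (1.2) become other compact neighborhoods of $0$ of diameter $O(\delta)$, and nothing more about them will be used.

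Write $C=[A\;\,B]=\nabla F(0)$. For $\bar y\in\bar Y$, let
$$H=\nabla^2_{ww}\ell(0,\bar y),\qquad \bar s=(\bar a,\bar b)=-\nabla_w\ell(0,\bar y).$$
Call a pair $(w,s)$ *$\varepsilon$-close* if $s\in\partial G(w)=\partial g(x)\times\partial h(z)$ and
$$|w|<\varepsilon,\qquad|s-\bar s|<\varepsilon,\qquad G(w)<G(0)+\varepsilon .$$

By a theorem of Rockafellar, recorded in [1, Theorem 2.1], strong variational sufficiency for $\bar y$ amounts to having $e\ge0$ and $\sigma>0$ with
$$\varphi_e(w',u')\ge\varphi_e(w,u)+(v,y)\cdot(w'-w,u'-u)+\tfrac\sigma2|(w'-w,u'-u)|^2. \tag{2.1}$$
This is required whenever $(v,y)\in\partial\varphi_e(w,u)$ is near $(0,\bar y)$, both points are near the origin, and $\varphi_e(w,u)$ is below some level greater than $\varphi_e(0,0)$.

**Proposition 2.1** (uniform elicitation along rays). *Under* (A) *or* (B) *there are $e,\beta\ge0$ and $\alpha,\varepsilon>0$ such that, for every $\bar y\in\bar Y$:*

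(a) *$G(w)+\ell_e(w,\bar y)\ge G(0)+f(0)+\frac\alpha2|w|^2$ when $|w|<\varepsilon$;*

(b) *$(s-s^*)\cdot w+w\cdot Hw+e|Cw|^2\ge\alpha|w|^2$ when $(w,s)$ and $(0,s^*)$ are $\varepsilon$-close;*

(c) *$(b'-b)\cdot(z'-z)\ge-\beta|z'-z|^2$ when $((0,z),(\bar a,b))$ and $((0,z'),(\bar a,b'))$ are $\varepsilon$-close.*

**Proof.** Assume (A). The properties survive an increase in $e,\beta$ and a decrease in $\alpha,\varepsilon$. By compactness it therefore suffices to treat the multipliers $\bar y$ near a given element of $\bar Y$, and for these (2.1) holds with common data.

Taking $(w,u)=(0,0)$, $(v,y)=(0,\bar y)$ and $u'=-F(w')$ in (2.1) gives (a) with $\alpha=\sigma/2$. The change of variables $(w,u)\mapsto(w,F(w)+u)$ shows that
$$\big(\nabla_w\ell(w,\bar y)+s,\ \bar y-eF(w)\big)\in\partial\varphi_e(w,-F(w))\quad\text{for }s\in\partial G(w).$$
For two $\varepsilon$-close pairs $(w,s)$ and $(w',s')$, apply (2.1) in both directions and add. With $d=w-w'$, the result is
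$$\big(s-s'+\nabla_w\ell(w,\bar y)-\nabla_w\ell(w',\bar y)\big)\cdot d+e|F(w)-F(w')|^2\ge\sigma|d|^2 .$$
For small $\varepsilon$ this implies $(s-s')\cdot d+d\cdot Hd+e|Cd|^2\ge\frac\sigma2|d|^2$, which contains (b) and (c).

Now assume (B). Then (c) holds with $\beta=0$ by convexity. The function $D(w)=G(w)-\bar s\cdot w$ is nonnegative, closed and positively homogeneous, and
$$G(w)+\ell_e(w,\bar y)-f(0)=D(w)+\tfrac12w\cdot Hw+\tfrac e2|Cw|^2+o(|w|^2), \tag{2.2}$$
uniformly for $\bar y\in\bar Y$. Restricting (1.4) to rays shows that $d\cdot Hd>0$ whenever $d\ne0$, $D(d)=0$ and $Cd=0$. We claim that there are $e,\alpha>0$ with
$$d\cdot Hd+e|Cd|^2+e|d|D(d)\ge2\alpha|d|^2\quad\text{for all $d$ and all }\bar y\in\bar Y. \tag{2.3}$$
Otherwise there are multipliers in $\bar Y$ and unit vectors for which the left side, with $e=j$, is below $1/j$. A cluster point as $j\to\infty$ has $Cd=0$, $D(d)=0$ and $d\cdot Hd\le0$, a contradiction.

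Together, (2.2) and (2.3) give (a). For (b), take $\varepsilon\le\min\{1,\alpha\}/e$. Sublinearity gives $s\cdot w=G(w)\ge s^*\cdot w$. Hence
$$(s-s^*)\cdot w=G(w)-s^*\cdot w\ge e|w|\big(G(w)-s^*\cdot w\big)\ge e|w|D(w)-\alpha|w|^2,$$
and (2.3) applies. ∎

We next attach an energy to the iterates. Fix $\bar y\in\bar Y$ and put $M=H+\rho C^{\mathsf T}C$. For a comparison multiplier $y^*\in Y$, define
$$E(w,y;y^*)=\tfrac1\rho|y-y^*|^2+z\cdot M_{zz}z+(b-b^*)\cdot z+\tfrac\alpha2|w|^2, \tag{2.4}$$
where $b=-\nabla_z\ell(w,y)$ and $b^*=-\nabla_z\ell(0,y^*)$. The first two terms are the classical energy for ADMM [3, Appendix A], with the Hessian block added as in the convex quadratic analysis of [5]. The third term will allow Proposition 2.1(b) to be used at both half-steps of an iteration. Set
$$c=2\Big(\beta+1+\max_{\bar y\in\bar Y}|H|\Big),\qquad\bar\rho=\max\{2e,\,16ce/\alpha\}.$$

**Proposition 2.2** (decrease of the energy). *Let $\rho>\bar\rho$, and let $\delta$ be small enough in terms of $\rho$. Let $(w,y)$ and $(w^+,y^+)$ be the iterates of (1.2) with indices $k\ge1$ and $k+1$, and suppose the minimizers producing them are interior. If $|y-\bar y|\le\delta$ and $y^*\in Y$ has $|y^*-\bar y|\le2\delta$, then*
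$$E(w^+,y^+;y^*)\le E(w,y;y^*)-\tfrac\alpha4\big(|w|^2+|w^+|^2\big). \tag{2.5}$$
*Moreover, with a constant $c_\rho$, both iterates satisfy*
$$\tfrac1\rho|y-y^*|^2+\tfrac\alpha2|w|^2\le E(w,y;y^*)\le c_\rho\big(|y-y^*|^2+|w|^2\big). \tag{2.6}$$

**Proof.** Let $p=(x^+,z)$ be the half-step point and put $\hat y=y+\rho F(p)$. Interior minimality gives
$$a^+:=-\nabla_x\ell(p,\hat y)\in\partial g(x^+),\qquad b\in\partial h(z),\qquad b^+:=-\nabla_z\ell(w^+,y^+)\in\partial h(z^+).$$
Let $(a^*,b^*)=-\nabla_w\ell(0,y^*)$. All these subgradients are within $O(\delta)$ of $\bar a$ or $\bar b$. Comparing each minimizer with $0$ shows that $g(x^+)\le g(0)+O(\delta)$, and likewise for $h(z)$ and $h(z^+)$. So for small $\delta$, every pair to which we apply Proposition 2.1 is $\varepsilon$-close.

Applying Proposition 2.1(b) to $((0,z),(a^*,b))$ and using $\rho\ge e$ gives the lower bound in (2.6). The upper bound follows from $|b-b^*|=O(|y-y^*|+|w|)$. The same reasoning covers the next iterate.

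For (2.5), write $N=|w|^2+|w^+|^2$. Let $o(N)$ denote any quantity whose ratio to $N$ tends uniformly to $0$ as $\delta\to0$ with $\rho$ fixed. Put
$$\eta=y-y^*,\quad r=Cp,\quad r^+=Cw^+,\quad m=(a^+-a^*)\cdot x^+,\quad n=(b-b^*)\cdot z,$$
and define $\eta^+$ and $n^+$ correspondingly. As $(w',y')\to(0,\bar y)$, we have
$$\nabla_w\ell(w',y')=-(a^*,b^*)+C^{\mathsf T}(y'-y^*)+Hw'+o(|w'|),\qquad F(w')=Cw'+O(|w'|^2).$$
Insert this into the formulas for $a^+$ and $b^+$, take inner products with $x^+$ and $z^+$ respectively, and add. We obtain
$$m+n^++x^+\cdot(Mp)_x+z^+\cdot(Mw^+)_z+\eta\cdot r^+=o(N). \tag{2.7}$$
The symmetry of $M$ and the multiplier update give
$$\begin{aligned}
2x^+\cdot(Mp)_x+2z^+\cdot(Mw^+)_z&=p\cdot Mp+w^+\cdot Mw^++z^+\cdot M_{zz}z^+-z\cdot M_{zz}z,\\
2\eta\cdot r^+&=\tfrac1\rho\big(|\eta^+|^2-|\eta|^2\big)-\rho|r^+|^2+o(N).
\end{aligned}$$
With $V=E-\frac\alpha2|w|^2$, twice (2.7) therefore reads
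$$V^+-V+\big[m+n+p\cdot Hp\big]+\big[m+n^++w^+\cdot Hw^+\big]+\rho|r|^2=o(N).$$
Proposition 2.1(b) applies to the first bracket at $p$, with subgradient $(a^+,b)$. It applies to the second at $w^+$, with subgradient $(a^+,b^+)$. Thus
$$V^+-V\le-\alpha|w^+|^2-(\rho-e)|r|^2+e|r^+|^2+o(N). \tag{2.8}$$

It remains to absorb $e|r^+|^2$. Let $\Delta=z^+-z$. For small $\delta$, the definitions of $b$ and $b^+$ give
$$\big|b^+-b+\rho B^{\mathsf T}F(w^+)\big|\le(|H|+1)\big(|w|+|w^+|\big).$$
Combining this with Proposition 2.1(c), we get $\rho\,r^+\cdot B\Delta\le cN+o(N)$. Since $r=r^+-B\Delta$, it follows that
$$|r^+|^2\le|r|^2+2r^+\cdot B\Delta\le|r|^2+\tfrac{2c}\rho N+o(N).$$
Substitute this in (2.8). By the choice of $\bar\rho$ we have $\rho\ge2e$ and $2ce/\rho\le\alpha/8$. For small $\delta$, the remaining error is at most $\alpha N/8$. Hence
$$V^+-V\le-\alpha|w^+|^2+\tfrac\alpha4N,$$
and adding $\frac\alpha2(|w^+|^2-|w|^2)$ gives (2.5). ∎

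If no elicitation is needed, then $\bar\rho=0$. This is the case when $f$ is strongly convex, $g$ and $h$ are convex, and $F$ is affine.

## 3 Proofs of the main theorems, with counterexamples

**Proof of Theorem 1.1.** Fix $\rho>\bar\rho$ and $\delta$ as in Proposition 2.2, with $\delta$ also small enough for Proposition 2.1(a) to apply on the balls. By compactness, one bound on $\delta$ serves all of $\bar Y$. It suffices to find a suitable neighborhood of $(0,\bar y)$ for each $\bar y\in\bar Y$.

The minimizers in (1.2) exist by lower semicontinuity. By Proposition 2.1(a), the function $g+\ell_\rho(\cdot,0,\bar y)$ grows quadratically from its minimum at $0$, and so does $h+\ell_\rho(0,\cdot,\bar y)$. The smooth parts of the subproblems depend continuously on their data, uniformly on the balls. Therefore
$$(w^{k+1},y^{k+1})\to(0,\bar y)\quad\text{as}\quad(z^k,y^k)\to(0,\bar y), \tag{3.1}$$
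uniformly over the choice of minimizers. Choose $\delta'\in(0,\delta)$ such that both minimizers are interior whenever $|z^k|\le\delta'$ and $|y^k-\bar y|\le\delta'$.

By (3.1), starting close enough to $(0,\bar y)$ makes these inequalities hold for $k=0,1$ and makes $E(w^1,y^1;\bar y)$ as small as we wish. Induction with (2.5) and the lower bound in (2.6) then keeps them valid for all $k$. Summing (2.5) gives $\sum|w^k|^2<\infty$.

Let $y^*$ be a cluster point of $\{y^k\}$, and let $s^k=(a^k,b^k)\in\partial G(w^k)$ be the subgradients in the proof of Proposition 2.2. Along a subsequence, $s^k\to-\nabla_w\ell(0,y^*)$. Also $G(w^k)\to G(0)$, by lower semicontinuity and comparison of the minimizers with $0$. Hence $y^*\in Y$, and $|y^*-\bar y|\le\delta$. The sequence $E(w^k,y^k;y^*)$ is therefore nonincreasing. By (2.6) it tends to $0$ along the subsequence, so it tends to $0$, and $y^k\to y^*$.

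Now assume (1.6). The formulas for $a^k$ and $b^k$ show that
$$|\nabla_w\ell(w^{k+1},y^{k+1})+s^{k+1}|=O\big(|w^k|+|w^{k+1}|\big).$$
Thus $\operatorname{dist}(y^{k+1},Y)$ is of the same order, and a nearest multiplier lies within $2\delta$ of $\bar y$. Let $\omega_k$ be the infimum of $E(w^k,y^k;y^*)$ over the $y^*\in Y$ with $|y^*-\bar y|\le2\delta$. By (2.6) and (2.5), there is a constant $c'$ such that
$$\omega_{k+1}\le c'\big(|w^k|^2+|w^{k+1}|^2\big)\le\tfrac{4c'}\alpha(\omega_k-\omega_{k+1}).$$
So $\omega_k$ decreases geometrically. By (2.6), $w^k\to0$ R-linearly. The same is then true of $y^{k+1}-y^k=\rho F(w^{k+1})$, and hence $y^k$ converges R-linearly.

Finally, suppose $G$ is polyhedral and sublinear. Then $\partial G(w)\subset\partial G(0)$, and $\partial G(0)$ is a polyhedron. By Hoffman's bound for systems of linear inequalities, $\operatorname{dist}(y,Y)$ is at most a constant times $\operatorname{dist}(-\nabla_w\ell(0,y),\partial G(0))$. This implies (1.6). ∎

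For Theorem 1.2 we prescribe a periodic orbit first and fit a convex function to it afterward. This use of convex interpolation follows Taylor–Hendrickx–Glineur [21] and Goujaud–Taylor–Dieuleveut [12]. Define a sequence of period six by
$$(x_k,z_k,y_k)=(4,8,-1),\ (3,7,5),\ (2,0,9)\quad\text{for }k=0,1,2,$$
and $(x_{k+3},z_{k+3},y_{k+3})=-(x_k,z_k,y_k)$. Note that $y_{k+1}=y_k+2x_{k+1}$ for all $k$. Iterates of ADMM will continue to carry superscripts.

**Proposition 3.1** (a persistent cycle). *There are $\mu>0$, numbers $\tau,\nu\in(0,\frac14)$, and a convex $\mathcal C^\infty$ function $\chi\ge0$ on $\mathbb R^2$ with the following properties.*

(a) *$\chi$ vanishes near $0$, $\nabla\chi$ is bounded, and $|\nabla^2\chi(w)|=O(1/|w|)$ as $|w|\to\infty$.*

(b) *Let $q$ be a finite convex function with Lipschitz constant $2\nu$ on $[-10,10]^2$, and let $|\lambda|\le\nu$ and $|\rho-2|\le\nu$. Apply ADMM to minimizing $\chi+\frac\mu2|\cdot|^2+q$ subject to $x+\lambda z=0$. If $z^0$ and $y^0$ are within $\tau$ of $z_0$ and $y_0$, then $x^k,z^k,y^k$ are within $\tau$ of $x_k,z_k,y_k$ for all $k\ge1$.*

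**Proof.** Consider the thirteen points $0$, $P_k=(x_k,z_k)$ and $Q_k=(x_{k+1},z_k)$. To each such point $R$ we assign an affine function $T_R$.

For $R=0$ and $R=P_k$, let $T_R$ be the tangent plane at $R$ to the function $(x,z)\mapsto x^2/20$. For $R=Q_k$, let $T_R$ have the value $(x_{k+1}^2+1)/20$ at $R$ and the gradient $\sigma_k$, where
$$\sigma_0=(-5,6),\qquad\sigma_1=(-9,8),\qquad\sigma_2=(-1,\tfrac12),\qquad\sigma_{k+3}=-\sigma_k .$$
The first component of $\sigma_k$ is $-y_{k+1}$. We claim that
$$T_R(R')<T_{R'}(R')\quad\text{whenever }R'\ne R. \tag{3.2}$$
For $R=0$ and $R=P_k$ this follows from the strict convexity of $x^2$, because the numbers $0,x_0,\dots,x_5$ are distinct. For $R=Q_k$, the inner products with $\sigma_k$ are as follows.

| | $P_0=(4,8)$ | $P_1=(3,7)$ | $P_2=(2,0)$ | $Q_0=(3,8)$ | $Q_1=(2,7)$ | $Q_2=(-4,0)$ |
|---|---|---|---|---|---|---|
| $\sigma_0$ | 28 | 27 | −10 | **33** | 32 | 20 |
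| $\sigma_1$ | 28 | 29 | −18 | 37 | **38** | 36 |
| $\sigma_2$ | 0 | 1/2 | −2 | 1 | 3/2 | **4** |

By central symmetry, $\sigma_k\cdot(R'-Q_k)\le-1$ for each of the other twelve points $R'$. All the values $T_{R'}(R')$ lie in $[0,17/20]$, so (3.2) holds.

For small $\mu>0$, (3.2) remains true for the affine functions
$$\tilde T_R(w)=T_R(w)+\tfrac\mu2|w-R|^2-\tfrac\mu2|w|^2,$$
among which $\tilde T_0=0$. Take the maximum of these functions and $K(|w|-10)$, where $K$ exceeds the norms of all their gradients. This maximum equals $\tilde T_R$ near each $R$, and it equals $K(|w|-10)$ far from the origin. Let $\chi$ be its convolution with a radial mollifier of small support. Then (a) holds.

Choose $\tau\in(0,\frac14)$ so that $\chi=\tilde T_R$ on the square of half-side $\tau$ around each $R$. On these squares, $f_0=\chi+\frac\mu2|\cdot|^2$ has Hessian $\mu I$, and
$$\partial_xf_0(Q_k)=-y_{k+1},\qquad\partial_zf_0(P_k)=0.$$

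Suppose that $z^k$ and $y^k$ are within $\tau$ of $z_k$ and $y_k$. For $|t|\le\tau$, the subgradients of the $x$-subproblem at $x_{k+1}+t$ have the form
$$(\mu+2)t+(y^k-y_k)+O(\nu).$$
Here and below the constants do not depend on $\nu$ or $k$. For small $\nu$ this expression changes sign in $(-\tau,\tau)$, so by convexity
$$x^{k+1}-x_{k+1}=-\frac{y^k-y_k}{\mu+2}+O(\nu).$$
Likewise, the subgradients of the $z$-subproblem at $z_{k+1}+t$ have the form $\mu t+O(\nu)$, so $z^{k+1}-z_{k+1}=O(\nu)$. Finally,
$$y^{k+1}-y_{k+1}=\frac{\mu}{\mu+2}(y^k-y_k)+O(\nu).$$
If $\nu$ is small enough, all three deviations are at most $\tau$, and (b) follows by induction. ∎

**Proof of Theorem 1.2.** (a): Use Proposition 3.1 with $q=0$, penalty $2$, and a small $\lambda>0$. The violation $|x^k+\lambda z^k|$ stays above $1$. Taking $\lambda z$ as the new second variable turns the constraint into $x+z=0$. Multiplying the objective and the multipliers by $\rho/2$ changes the penalty to $\rho$.

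(b): We repeat the cycle at infinitely many scales, using $g$ to adjust the effective penalty at each one. Let $\theta_1,\theta_2,\dots$ enumerate the positive rationals, and let
$$\psi(a,\xi)=\max\{0,\ 10|a|+\nu|\xi|-\nu\}.$$
This function is convex and Lipschitz, and it vanishes near the origin. Take $x=(u,v)\in\mathbb R^2$, the constraint $v=0$, and
$$f(x,z)=\tfrac\mu2(u^2+z^2)+\sum_nS_n^2\,\chi\Big(\frac u{S_n},\frac z{S_n}\Big),\qquad g(x)=\sum_nS_n^2\,\psi\Big(\frac{v/\theta_n-u}{S_n},\frac u{S_n}\Big).$$
The scales $S_n$ will increase rapidly. In particular, $S_n\ge n(1+1/\theta_n)$ and $S_{n+1}\ge2S_n$.

Both sums are then locally finite and vanish near the origin. At $(u,z)$, the nonzero terms in the sum for $f$ have $S_n=O(|(u,z)|)$, and their Hessians are $O(S_n/|(u,z)|)$. These bounds form a geometric series, so $\nabla^2f$ is bounded. The origin is the unique solution, and near it the problem is to minimize $\frac\mu2(u^2+z^2)$ subject to $v=0$. Hence its only multiplier is $0$, and (A) and (B) hold. The subproblems are strongly convex because of this quadratic term and the penalty on $v$.

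At level $n$, introduce variables $(\xi,\zeta,a)$ and a multiplier $\tilde y$ by
$$u=S_n\xi,\qquad z=S_n\zeta,\qquad v=\theta_nS_n(\xi+a),\qquad y=S_n\tilde y/\theta_n .$$
With $\tilde\rho=\rho\theta_n^2$, the augmented Lagrangian divided by $S_n^2$ is
$$f_0(\xi,\zeta)+\psi(a,\xi)+\pi_n(\xi,\zeta,a)+\tilde y(\xi+a)+\tfrac{\tilde\rho}2(\xi+a)^2, \tag{3.3}$$
where the convex function $\pi_n$ collects the terms with indices $j\ne n$. The multiplier update is $\tilde y^+=\tilde y+\tilde\rho(\xi+a)$.

The terms with $j<n$ have Lipschitz constants $O\big((1+\theta_n/\theta_j)S_j/S_n\big)$. A term with $j>n$ vanishes on $[-10,10]^3$ once $(1+\theta_n/\theta_j)S_n/S_j$ is small. The scales can therefore be chosen inductively so that every $\pi_n$ has Lipschitz constant $\nu$ on $[-10,10]^3$.

Given $\rho>0$, choose $n$ with $|\tilde\rho-2|\le\nu$. If $a$ is held at $0$, the iteration for (3.3) is the one in Proposition 3.1(b), with $\lambda=0$ and
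$$q(\xi,\zeta)=\psi(0,\xi)+\pi_n(\xi,\zeta,0).$$
Start it within $\tau$ of $(z_0,y_0)$, so that it follows the cycle.

It remains to check that freeing $a$ changes nothing. At each new iterate we have $|\xi|>1$, so nearby $\psi(a,\xi)=10|a|+\psi(0,\xi)$. The derivative in $a$ of the last two terms of (3.3) is $\tilde y^+$, and $|\tilde y^+|\le9+\tau$. The term $\pi_n$ has Lipschitz constant $\nu$. Since $9+\tau+\nu<10$, the restricted minimizer is a local minimizer in $(\xi,a)$. By strong convexity it is the unique global one.

Thus ADMM itself follows the cycle, and $|v^k|\ge\theta_nS_n$ for all $k\ge1$. ∎

The last example shows that quadratic growth cannot replace (A) when a block is not reducible.

**Example 3.2** (second-order sufficiency without reducibility). *Let $g$ be the piecewise linear convex function on $\mathbb R$ that agrees with $x^2$ at $0$ and at the points $\pm2^j$, $j\in\mathbb Z$. Let $h=0$, $f(x,z)=-\frac78z^2$ and $F(x,z)=x-z$. Then (1.4) holds at $\bar w=0$ for $\bar y=0$. Nevertheless, for every $\rho>\frac74$, ADMM has other fixed points arbitrarily near $(\bar w,\bar y)$.*

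**Detail.** We have $g(x)\ge x^2$, and the form $x^2-\frac78z^2+\frac e2(x-z)^2$ is positive definite for $e>14$. This gives (1.4).

On $(2^{j-1},2^j)$ the slope of $g$ is $\frac32\,2^j$. Hence $x=z=\frac67\,2^j$ and $y=-\frac32\,2^j$ satisfy the first-order conditions. For $\rho>\frac74$ both subproblems are strongly convex, so each such triple is a fixed point. These triples tend to $0$ as $j\to-\infty$. ∎
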